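\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{introdescent}{Theorem 3.3.1}
\newtheorem*{introbase}{Theorem 3.1.1}
\newtheorem*{introproj}{Theorem 4.2.2}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{const}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sphere}{\mathbb{S}}
\newcommand{\EM}{\mathrm{H}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Aff}{\mathbf{Aff}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\THR}{\mathrm{THR}}
\newcommand{\res}{\mathrm{res}}
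\newcommand{\tr}{\mathrm{tr}}
\newcommand{\nm}{\mathrm{nm}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Isovariant \'etale descent for THR]{A short proof of isovariant \'etale descent for real topological Hochschild homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 19D55; Secondary 14F20, 55P91}
\keywords{real topological Hochschild homology, norms, \'etale base change, isovariant \'etale descent}

\begin{abstract}
We give a short proof of the theorem of Hornbostel and Park that $\THR$ satisfies base change and descent for the isovariant \'etale topology. It rests on the norm of the separability idempotent, and it shows that base change holds without isovariance. We also simplify the computation of $\THR$ of projective spaces.
\end{abstract}
\maketitle

\section{Introduction}

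Hochschild homology commutes with \'etale base change and satisfies \'etale descent, by work of Weibel and Geller \cite{WG}. Geisser and Hesselholt \cite{GH} proved the same for $\THH$ and used this to define $\THH$ of schemes. For base change along maps of ring spectra, see \cite{Mat}.

\medskip

Real topological Hochschild homology $\THR$ refines $\THH$ to a genuine $\Z/2$-spectrum, and is designed to approximate hermitian $K$-theory, see \cite{DMPR}. Hornbostel and Park \cite{HP} developed the theory for schemes with involution, and their work is continued in \cite{HPperf} and \cite{Par}.

\medskip

This article gives a direct proof of their main result, \cite[Theorem 3.4.3]{HP}. As in that paper, descent means descent for all hypercovers.

\begin{introdescent}
On the category of affine schemes with involution, the presheaf of $\Z/2$-spectra $\THR$ satisfies isovariant \'etale descent.
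\end{introdescent}

The first step is base change. This is \cite[Theorem 3.2.3]{HP} when the homomorphism is isovariant, a hypothesis which turns out to be unnecessary.

\begin{introbase}
For every \'etale homomorphism $A\to B$ of commutative rings with involution, the canonical map
$\THR(A)\wedge_{\EM A}\EM B\to\THR(B)$
is an equivalence.
\end{introbase}

The proof in \cite{HP} treats trivial involutions first. It shows that the base change map is flat, using the homological algebra of Green functors and an equivariant K\"unneth spectral sequence. It then checks bijectivity on $\ul\pi_0$, using the computation of $\ul\pi_0\THR$ in \cite{DMPR} and, in the addendum to \cite{HP}, the Frobenius modulo $2$. General involutions, and then descent, are reached by passing to the quotient scheme and applying Thomason's comparison of sites. None of these ingredients enters our proofs of the two theorems.

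\medskip

We use instead the relative norm $P=\EM A\wedge_{NA}NB$, whose underlying ring is $B\otimes_AB$. The norm $\varepsilon$ of the separability idempotent $\delta\in B\otimes_AB$ cuts out $\EM B$ as a summand of $P$. In the source of the base change map, $\delta$ becomes $1$. Hence so does its norm, and this proves base change. By Lazard's theorem, $P$ is a filtered colimit of permutation modules, so its summand $\EM B$ is flat over $\EM A$. Isovariance is needed only to write $1-\varepsilon$ as a transfer, which makes $\EM B$ faithful in the case of a cover. The usual argument for faithfully flat descent then applies.

\medskip

The use of the separability idempotent is classical in the non-equivariant theory. For trivial involutions, the computation of $P$ by Lazard's theorem and its splitting are due to Hornbostel and Park \cite[Proposition 2.4.2, Lemma 3.2.1]{HP}. We reprove both for arbitrary involutions. What we add is the use of the norm and the transfer just described. The interplay of norms and localization is studied in general in \cite{HH}, and separability for Tambara functors in \cite{Ric}. We need no results from these two papers.

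\medskip

For completeness we also reprove the main application, \cite[Theorem 5.2.6]{HP}.

\begin{introproj}
Let $X$ be a separated scheme with involution, and give $\P^n$ the trivial involution. Then
\[
\THR(X\times\P^n)\simeq\THR(X)\oplus(i_*\THH(X))^{\oplus\lfloor n/2\rfloor}\oplus
\begin{cases}0&n\text{ even},\\ \Sigma^{n(\sigma-1)}\THR(X)&n\text{ odd}.\end{cases}
\]
\end{introproj}

The reduction to weight zero follows \cite{BM} and \cite{HP}. We then write down a single map that is an equivalence for even $n$ and a splitting for odd $n$. This replaces the inductive analysis of attaching maps in \cite{HP}.

\medskip

Section \ref{sec2} describes the relative norm, and section \ref{sec3} deduces base change and descent. Section \ref{sec4}, on which these do not depend, treats projective spaces. Appendix \ref{app} states the standard facts (A1)--(A6) that we use.

\section{Relative norms of rings with involution}\label{sec2}

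Throughout, $G=\Z/2$. Rings are commutative, involutions are written $a\mapsto\bar a$, and homomorphisms of rings with involution are equivariant. Such a homomorphism is called flat or \'etale if it is so after forgetting the involutions. All smash products are derived.

\subsection{Definitions}

\begin{df}
For a ring with involution $A$, let $\EM A$ be its Eilenberg--MacLane spectrum, which is a normed $G$-spectrum. Put $NA:=N(i^*\EM A)$. Using the counit $NA\to\EM A$, one defines
\[
\THR(A):=\EM A\wedge_{NA}\EM A.
\]
This is an $\EM A$-algebra through the second factor.
\end{df}

\begin{df}
We call a $G$-spectrum $E$ \emph{strict} if $\ul\pi_nE=0$ for $n\neq0$ and the map $\res\colon\pi_0^GE\to(\pi_0^eE)^G$ is bijective.
\end{df}

For example, $\EM A$ is strict. By (A1), strictness is preserved by retracts, by filtered colimits, and by $-\wedge S_+$ for a finite $G$-set $S$. A map of strict spectra is an equivalence as soon as it is bijective on $\pi_0^e$.

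\begin{const}\label{relnorm}
The \emph{relative norm} of a homomorphism $A\to B$ is the normed $G$-spectrum
\[
P:=\EM A\wedge_{NA}NB.
\]
The map $\EM A\to\EM B$ and the counit for $B$ induce $\mu\colon P\to\EM B$.

On $\pi_0^eNA=A\otimes A$ the involution interchanges the factors, and the counit is $x\otimes y\mapsto x\bar y$. Hence $a\otimes x\otimes y\mapsto ax\otimes\bar y$ gives an isomorphism
\[
\pi_0^eP=A\otimes_{A\otimes A}(B\otimes B)\cong B\otimes_AB.
\]
Under this identification, $\mu$ is the multiplication, the map $\pi_0^eNB\to\pi_0^eP$ is surjective, and the involution is
\[
\tau(x\otimes y)=\bar y\otimes\bar x.
\]
\end{const}

\subsection{Flat and \'etale homomorphisms}

We keep the notation of Construction \ref{relnorm}.

\begin{lem}\label{flat}
Let $A\to B$ be flat.
\begin{enumerate}
\item[\textup{(1)}] The $\EM A$-module $P$ is a filtered colimit of modules $\EM A\wedge S_+$ with $S$ a finite $G$-set. In particular, $P$ is strict.
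\item[\textup{(2)}] If $A\to B$ is faithfully flat, then $E\to E\wedge_{\EM A}P$ is injective on $\ul\pi_*$ for every $\EM A$-module $E$.
\end{enumerate}
\end{lem}
\begin{proof}
For an ordinary $A$-module $M$, without involution, put
\[
P(M):=\EM A\wedge_{NA}N(\EM M).
\]
Then $P(A)=\EM A$ and $P(B)=P$. By (A2), this functor preserves filtered colimits and sends the free module on a finite set $J$ to $\EM A\wedge(J\times J)_+$. Now (1) follows from Lazard's theorem that a flat module is a filtered colimit of finite free modules.

In (2), the module $B/A$ is flat, so it is a filtered colimit of finite free modules $F_j$. Then $B=\colim B_j$ with $B_j:=B\times_{B/A}F_j$, and each $A\to B_j$ is a split injection. So $E\to E\wedge_{\EM A}P$ is the filtered colimit of the split injections $E\to E\wedge_{\EM A}P(B_j)$.
\end{proof}

Suppose now that $A\to B$ is \'etale. The kernel of the multiplication $B\otimes_AB\to B$ is generated by $1-\delta$ for a unique idempotent $\delta$. This kernel is stable under $\tau$, so $\tau(\delta)=\delta$. Using the norm operation (A3), we put
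\[
\varepsilon:=\nm(\delta)\in\pi_0^GP.
\]
This is an idempotent with $\res(\varepsilon)=\delta\,\tau(\delta)=\delta$. Thus the $P$-module $P[\varepsilon^{-1}]$ is the direct summand of $P$ cut out by $\varepsilon$.

\begin{prop}\label{split}
If $A\to B$ is \'etale, then $\mu$ induces an equivalence $P[\varepsilon^{-1}]\simeq\EM B$.
\end{prop}
\begin{proof}
Since $\mu(\varepsilon)=\nm(\mu(\delta))=1$, we get a map $P[\varepsilon^{-1}]\to\EM B$. Its source is a retract of $P$, hence strict. On $\pi_0^e$ it is the isomorphism $(B\otimes_AB)[\delta^{-1}]\cong B$.
\end{proof}

\begin{cor}\label{exact}
If $A\to B$ is \'etale, then the endofunctor $-\wedge_{\EM A}\EM B$ of $\EM A$-modules is $t$-exact. For every $A$-algebra with involution $A'$, we have
\[
\EM A'\wedge_{\EM A}\EM B\simeq\EM(A'\otimes_AB),
\]
where $A'\otimes_AB$ has the diagonal involution.
\end{cor}
\begin{proof}
By Lemma \ref{flat}(1) and Proposition \ref{split}, the functor is a retract of a filtered colimit of functors $-\wedge S_+$. Hence it is $t$-exact and preserves strictness. The canonical map $\EM A'\wedge_{\EM A}\EM B\to\EM(A'\otimes_AB)$ is therefore a map of strict spectra, and it is bijective on $\pi_0^e$.
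\end{proof}

\section{Base change and descent for \texorpdfstring{$\THR$}{THR}}\label{sec3}

\subsection{Equivariant \'etale base change}

\begin{thm}\label{base}
For every \'etale homomorphism $A\to B$ of rings with involution, the canonical map of normed $G$-spectra
$\THR(A)\wedge_{\EM A}\EM B\to\THR(B)$
is an equivalence.
\end{thm}
\begin{proof}
The source is
\[
R:=\EM A\wedge_{NA}\EM B\simeq P\wedge_{NB}\EM B,
\]
and the map is $\mu\wedge_{NB}\EM B$. By Proposition \ref{split}, it is the localization $R\to R[\varepsilon^{-1}]$. So it suffices to show that $\varepsilon$ maps to $1$ in $\pi_0^GR$.

Lift $\delta$ to $\pi_0^eNB$. The counit sends this lift to $\mu(\delta)=1\in B$. The composites $NB\to P\to R$ and $NB\to\EM B\to R$ agree, so $\delta$ maps to $1$ in $\pi_0^eR$. Since $P\to R$ commutes with norms, $\varepsilon=\nm(\delta)$ maps to $\nm(1)=1$.
\end{proof}

\subsection{Isovariant covers}

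\begin{df}
A homomorphism $A\to B$ of rings with involution is \emph{isovariant} if $\Spec B\to\Spec A$ preserves the inertia groups of all points. Equivalently, a ring homomorphism $u\colon B\to k$ to a field satisfies $u(\bar b)=u(b)$ for all $b\in B$ whenever it does so on the image of $A$. Jointly surjective families of isovariant \'etale maps define the \emph{isovariant \'etale topology} on the category $\Aff_G$ of affine schemes with involution.
\end{df}

\begin{lem}\label{transfer}
If $A\to B$ is isovariant \'etale, then $1-\varepsilon=\tr(c)$ for some $c\in\pi_0^eP$.
\end{lem}
\begin{proof}
Let $C:=(B\otimes_AB)/(\delta)$, the factor of $B\otimes_AB$ with unit $1-\delta$. As $P$ is strict, we have to show that the ideal $\{c+\tau c: c\in C\}$ of $C^G$ contains the unit.

Suppose it does not. Since $C$ is integral over $C^G$, there is a homomorphism $\varphi\colon C\to k$ to a field with $\varphi+\varphi\tau=0$. Evaluating at $1$ shows that $k$ has characteristic $2$, so $\varphi\tau=\varphi$. Write $\varphi(x\otimes y)=u(x)v(y)$, where $u,v\colon B\to k$ agree on $A$. Then $\varphi\tau=\varphi$ gives $v(y)=u(\bar y)$. In particular $u$ is invariant on $A$. By isovariance it is invariant on $B$, which means $u=v$. So $\varphi$ factors through the multiplication of $B$, and $\varphi(\delta)=1$. This contradicts $\delta=0$ in $C$.
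\end{proof}

\begin{prop}\label{faithful}
Let $A\to B$ be isovariant \'etale and faithfully flat. If $E$ is an $\EM A$-module with $E\wedge_{\EM A}\EM B\simeq0$, then $E\simeq0$.
\end{prop}
\begin{proof}
We have $\pi_*^eE\otimes_AB=0$, so $\pi_*^eE=0$. Hence the $P$-module $E':=E\wedge_{\EM A}P$ has $\pi_*^eE'=0$. Let $x\in\pi_*^GE'$. Then $\varepsilon x=0$ by the hypothesis and Proposition \ref{split}. By Lemma \ref{transfer} and Frobenius reciprocity,
\[
(1-\varepsilon)x=\tr(c)\,x=\tr(c\cdot\res(x))=0.
\]
So $E'\simeq0$, and Lemma \ref{flat}(2) gives $E\simeq0$.
\end{proof}

\begin{rmk}
For isovariant \'etale $A\to B$, base change is also stated in \cite{HP} in the form
\[
\THR(B)\simeq\THR(A)\wedge_{\EM(A^G)}\EM(B^G),
\]
with trivial involutions on $A^G$ and $B^G$. This form will not be used below. To obtain it, recall the classical fact that $A^G\to B^G$ is \'etale and $A\otimes_{A^G}B^G\cong B$, see \cite[sections 3 and 4]{Ryd} or \cite[p.\ 1225]{HKO}. Corollary \ref{exact} then gives $\EM A\wedge_{\EM(A^G)}\EM(B^G)\simeq\EM B$, and Theorem \ref{base} applies.
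\end{rmk}

\subsection{Descent for hypercovers}

\begin{thm}\label{descent}
For every isovariant \'etale hypercover $U_\bullet\to X$ in $\Aff_G$, the map
$\THR(X)\to\lim_\Delta\THR(U_\bullet)$
is an equivalence of $G$-spectra.
\end{thm}
\begin{proof}
Let $A\to B$ be isovariant \'etale and faithfully flat. Consider the augmented cosimplicial ring $B^m:=B^{\otimes_A(m+1)}$, $m\geq-1$, with the diagonal involutions. We claim that the complex
\begin{equation}\label{cech}
0\to\ul\pi_n\THR(A)\to\ul\pi_n\THR(B^0)\to\ul\pi_n\THR(B^1)\to\cdots
\end{equation}
is exact for every $n$. By Corollary \ref{exact} and Proposition \ref{faithful}, the functor $-\wedge_{\EM A}\EM B$ commutes with $\ul\pi_n$, and it is exact and faithful on the heart of the category of $\EM A$-modules. So we may check exactness after applying it. Theorem \ref{base} and Corollary \ref{exact} give
\[
\THR(B^\bullet)\wedge_{\EM A}\EM B\simeq\THR(A)\wedge_{\EM A}\EM(B^\bullet\otimes_AB).
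\]
This augmented cosimplicial object is split, because $B^\bullet\otimes_AB$ is. The claim follows.

Theorem \ref{base}, applied to the projections of a finite product of rings, shows that $\THR$ preserves finite products. Hence for $K\in\{e,G\}$, the claim says that the presheaf $\pi_n^K\THR$ has an exact augmented \v Cech complex for every finite covering family. Every covering family in $\Aff_G$ has a finite subcover. By (A6), the complex
\[
0\to\pi_n^K\THR(X)\to\pi_n^K\THR(U_0)\to\pi_n^K\THR(U_1)\to\cdots
\]
is therefore exact for every hypercover. So the Bousfield--Kan spectral sequence of $\THR(U_\bullet)^K$ is concentrated on the zero line at $E_2$. It thus converges strongly \cite[Theorem 7.1]{Boa}, and it gives $\pi_n^K\THR(X)\cong\pi_n^K\lim_\Delta\THR(U_\bullet)$.
\end{proof}

\begin{rmk}
If $2$ is invertible in $A$, then Lemma \ref{transfer} holds without isovariance, with $c=(1-\delta)/2$. So over $\Z[1/2]$ the same proof gives descent for the equivariant \'etale topology. In general, isovariance is needed for descent. Indeed, $A\mapsto\EM A$ is a retract of $\THR$. It fails descent along $\F_2\to\F_2\times\F_2$, with the involution interchanging the factors, because $H^1(G;\F_2)\neq0$.
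\end{rmk}

\section{Application to projective spaces}\label{sec4}

A separated scheme with involution has an isovariant \'etale cover by affine ones: use $U\cap\bar U$ with $U$ affine near the fixed points, and $G\times V$ with $V$ affine in the free locus. By Theorem \ref{descent}, $\THR$ therefore extends uniquely to a presheaf satisfying descent on all such schemes. This is the definition of $\THR(X)$ in \cite{HP}. Its underlying spectrum is $\THH(X)$, since this is so for affine $X$ and $\THH$ satisfies \'etale descent.

We write $\Sphere[Y]:=\Sigma^\infty Y_+$. Let $\T:=\R/\Z$ with the involution $z\mapsto-z$, so that $\T\cong S^\sigma$.

\subsection{Monoid rings}

\begin{const}
For a commutative monoid $M$, let $L(M)$ be the realization of the bar construction $B(M,M\times M,M)$. Here $M\times M$ acts on both sides by addition, and $G$ interchanges its two factors. This is a model of the dihedral bar construction. Its points are the finite formal sums $\sum_{z\in\T}m_z[z]$ with $m_z\in M$: the outer copies of $M$ label the fixed points $0$ and $1/2$, and the factors of $M\times M$ label the two arcs between them.

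The functor $L$ preserves finite products. The \emph{weight} $v=\sum m_z$ gives a decomposition $L(M)=\coprod_vL(M;v)$. We put $L(M;v):=\emptyset$ for $v\notin M$.
\end{const}

By the definition of $\THR$, we have $\THR(\Sphere[M])\simeq\Sphere[L(M)]$, compare \cite[Proposition 5.9]{DMPR}. Since $\EM(A[M])\simeq\EM A\wedge\Sphere[M]$ and $\THR$ preserves coproducts of normed spectra, there is an equivalence
\begin{equation}\label{monoid}
\THR(A[M])\simeq\THR(A)\wedge\Sphere[L(M)],
\end{equation}
natural in $A$ and $M$.

\begin{lem}\label{circle}
The map $\sum m_z[z]\mapsto\sum m_zz$ is a $G$-equivalence $L(\Z;j)\to\T$ for every $j$, and a $G$-equivalence $L(\N;j)\to\T$ for $j>0$.
\end{lem}
\begin{proof}
On underlying spaces this is classical. The space $L(\Z;j)$ is a $K(\Z,1)$ by the Dold--Thom theorem, and $z\mapsto[z]+(j-1)[0]$ is a section of the map. The space $L(\N;j)$ is the $j$th symmetric power of the circle, and the map makes it a disc bundle over the circle \cite{Mor}.

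For $M=\Z$ or $\N$, the fixed space $L(M;j)^G$ is the nerve of the set of $y\in M$ with $j-y\in M$, preordered by $y\leq y+2a$ for $a\in M$. Here $y$ is the label of $1/2$. In both cases of the lemma there are two contractible components, given by the parity of $y$. They map to the two points $y/2$ of $\T^G$.
\end{proof}

\subsection{A cube of tori}

Put $[n]:=\{0,\ldots,n\}$. For $I\subset[n]$, let $\Lambda_I\subset\Z^I$ be the lattice of vectors with coordinate sum zero, and put $\Lambda:=\Lambda_{[n]}$. Define
\[
Y_I:=(\R^I\times\Z^{[n]\setminus I})/\Lambda,\qquad
W_n:=\lim_{\emptyset\neq I\subset[n]}\Sphere[Y_I],
\]
with the involution $t\mapsto-t$. The coordinate sum identifies $Y_\emptyset$ with $\Z^\sigma$, the integers with the sign involution. So the cube provides a map $\alpha_n\colon\Sphere[\Z^\sigma]\to W_n$, whose fiber is the total fiber of the cube.

For $I\neq\emptyset$ we have $Y_I=\R^I/\Lambda_I$. This contains the torus $\Lambda_I\otimes\T$, where the coordinate sum is zero, as an equivariant deformation retract.

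Recall that for any cube $Q$ and $k\in[n]$, there is a pullback decomposition
\begin{equation}\label{cube}
\lim_{I\neq\emptyset}Q_I\simeq Q_{\{k\}}\times_{\lim'Q_{I\cup\{k\}}}{\lim}'\,Q_I,
\end{equation}
where $\lim'$ is taken over the nonempty $I$ with $k\notin I$.

\begin{prop}\label{W}
We have $W_{2m}\simeq\Sphere\oplus\Sphere[G]^{\oplus m}$. For odd $n$, we have $W_n\simeq W_{n-1}\oplus\Sigma^{n(\sigma-1)}\Sphere$.
\end{prop}
\begin{proof}
Let $n=2m$. We show that $\alpha_n$ restricts to an equivalence
\begin{equation}\label{even}
\Sphere[\{-m,\ldots,m\}]\to W_n.
\end{equation}
By (A5), we may check this on geometric fixed points and on underlying spectra.

A point of the finite set $Y_{[n]}^G$ is represented by $t$ with $2t\in\Lambda$. The coordinates of $t$ lie in $\frac12\Z$, have sum zero, and are odd in number, so one of them is an integer. Thus $Y_{[n]}^G$ is the union of the $Y_I^G$ with $I\neq[n]$. Since $Y_I\cap Y_J=Y_{I\cap J}$, the cube $\Sphere[Y_I^G]$ is cocartesian, hence cartesian. So $\alpha_n$ is an equivalence on geometric fixed points. So is \eqref{even}, because $0$ is the only fixed point of $\Z^\sigma$.

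Let $D=\Z[x^{\pm1}]$ be the group ring of $\Z^{n+1}/\Lambda$, and let $K$ be the cone of $x-1\colon D\to D$. For the cell structure given by the unit cubes, the chain complex of $Y_I$ is $\bigotimes_{i\in I}K$, with tensor products over $D$. So the cube of chain complexes is the $(n+1)$st tensor power of the map $D\to K$. Its total fiber is $D$, mapping to the initial vertex $D$ by $(x-1)^{n+1}$. Hence the homology of $W_n$ is $D/(x-1)^{n+1}$, in degree $0$. This has the basis $x^{-m},\ldots,x^m$. So \eqref{even} is a homology equivalence of finite underlying spectra, and thus an underlying equivalence.

Now let $n=2m+1$. The spaces $Y_I$ with $n\notin I$ form the cube defining $W_{n-1}$. We obtain $r\colon W_n\to W_{n-1}$ with $r\alpha_n=\alpha_{n-1}$, so $r$ has a section by \eqref{even}. By \eqref{cube}, the fiber of $r$ is the total fiber of the cube $\Sphere[Y_{I\cup\{n\}}]$, $I\subset[n-1]$. Forgetting the last coordinate gives compatible $G$-equivalences $Y_{I\cup\{n\}}\to\T^I$. So this cube is the $n$th smash power of the map $\Sphere\to\Sphere[\T]$, whose fiber is $\Sigma^{\sigma-1}\Sphere$.
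\end{proof}

\begin{thm}\label{proj}
For every separated scheme with involution $X$, we have
\[
\THR(X\times\P^n)\simeq\THR(X)\wedge W_n.
\]
Hence $\THR(X\times\P^n)$ is the direct sum of $\THR(X)$, of $\lfloor n/2\rfloor$ copies of $i_*\THH(X)$, and, for odd $n$, of $\Sigma^{n(\sigma-1)}\THR(X)$.
\end{thm}
\begin{proof}
The second statement follows from the first by Proposition \ref{W} and (A1). Both sides of the first satisfy descent in $X$, as $W_n$ is a finite $G$-spectrum. So it suffices to construct a natural equivalence for $X=\Spec A$.

Put $M_I:=\{v\in\Lambda: v_i\geq0\text{ for }i\notin I\}$. For $I\neq\emptyset$, the intersection of the standard charts of $\P^n_A$ indexed by $I$ is $\Spec A[M_I]$. Zariski descent and \eqref{monoid} give
\[
\THR(\P^n_A)\simeq\THR(A)\wedge\bigoplus_{v\in\Lambda}\ \lim_{I\neq\emptyset}\Sphere[L(M_I;v)].
\]

Let $v\neq0$, and choose $k$ with $v_k>0$. Suppose $I\neq\emptyset$ and $k\notin I$. Forgetting a coordinate in $I$ identifies $M_I\to M_{I\cup\{k\}}$ with the product of $\N\to\Z$, in the $k$th coordinate, and an identity map. So $L(M_I;v)\to L(M_{I\cup\{k\}};v)$ is a $G$-equivalence by Lemma \ref{circle}. By \eqref{cube}, the summand of weight $v$ is $\Sphere[L(M_{\{k\}};v)]$. This is zero because $v\notin M_{\{k\}}$.

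In weight $0$ all labels are units, so $L(M_I;0)=L(\Lambda_I;0)$. The maps
\[
L(\Lambda_I;0)\to\Lambda_I\otimes\T\subset Y_I,\qquad \textstyle\sum m_z[z]\mapsto\sum m_z\otimes z,
\]
are natural in $I$. They are $G$-equivalences by Lemma \ref{circle}, after choosing a basis of $\Lambda_I$. So the summand of weight $0$ is $W_n$.
\end{proof}

\appendix
\section{Standard facts}\label{app}

For (A1)--(A5), see \cite[sections 2 and 3.1]{HHR}, \cite[section 9]{BH}, and \cite{Sch}. We write $\Sp_G$ for the $\infty$-category of genuine $G$-spectra, $i^*$ for the underlying spectrum, and $i_*$ for its right adjoint.

\begin{enumerate}
\item[(A1)] The homotopy Mackey functors $\ul\pi_n=(\pi_n^e,\pi_n^G)$ preserve products and filtered colimits, and they detect equivalences. They define a $t$-structure on $\Sp_G$, and on the modules over any connective commutative algebra in $\Sp_G$. We have $E\wedge G_+\simeq i_*i^*E$, and $\ul\pi_n(E\wedge G_+)$ is the Mackey functor of fixed points of $\Z[G]\otimes\pi_n^eE$. Products satisfy Frobenius reciprocity, $\tr(c)\,x=\tr(c\cdot\res(x))$.

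\item[(A2)] The norm $N\colon\Sp\to\Sp_G$ is symmetric monoidal and preserves filtered colimits. We have $i^*NE\simeq E\wedge E$, and $N(\Sphere[J])\simeq\Sphere[J\times J]$ for a set $J$, with $G$ interchanging the factors. The norm induces the left adjoint of the functor $i^*$ from normed $G$-spectra (commutative orthogonal $G$-ring spectra) to $E_\infty$-rings. Pushouts of normed $G$-spectra are relative smash products.

\item[(A3)] For a normed $G$-spectrum $R$ and $x\in\pi_0^eR$, the composite of $N(x)$ with the counit $Ni^*R\to R$ is an element $\nm(x)\in\pi_0^GR$. This operation is natural in $R$ and multiplicative. It satisfies $\nm(1)=1$ and $\res(\nm(x))=x\bar x$.

\item[(A4)] A ring with involution $A$ functorially determines a normed $G$-spectrum $\EM A$ with $\pi_0^e=A$, $\pi_0^G=A^G$, and no other homotopy groups \cite[Example 11.12]{Sch}.

\item[(A5)] The geometric fixed point functor is exact and sends $\Sphere[Y]$ to $\Sphere[Y^G]$. Together with $i^*$ it detects equivalences. This is used only in section \ref{sec4}.

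\item[(A6)] Consider a site with fiber products in which every covering family has a finite subcover. Let $F$ be an abelian presheaf whose augmented \v Cech complex is exact for all finite covering families. Then $F$ is a sheaf, and Cartan's criterion \cite[Tag 03F9]{Stacks} gives $H^p(U,F)=0$ for all objects $U$ and $p>0$. By the spectral sequence of a hypercover \cite[Tag 01GY]{Stacks}, the complex
\[
0\to F(X)\to F(U_0)\to F(U_1)\to\cdots
\]
is then exact for every hypercover $U_\bullet\to X$. Here a presheaf is evaluated on a formal disjoint union by taking the product of its values.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BH}
{\sc T.~Bachmann and M.~Hoyois}, {\em Norms in motivic homotopy theory}, Ast\'erisque, 425 (2021).

\bibitem{BM}
{\sc A.~J. Blumberg and M.~A. Mandell}, {\em Localization theorems in topological Hochschild homology and topological cyclic homology}, Geom. Topol., 16 (2012), pp.~1053--1120.

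\bibitem{Boa}
{\sc J.~M. Boardman}, {\em Conditionally convergent spectral sequences}, Contemp. Math., 239 (1999), pp.~49--84.

\bibitem{DMPR}
{\sc E.~Dotto, K.~Moi, I.~Patchkoria, and S.~P. Reeh}, {\em Real topological Hochschild homology}, J. Eur. Math. Soc., 23 (2021), pp.~63--152.

\bibitem{GH}
{\sc T.~Geisser and L.~Hesselholt}, {\em Topological cyclic homology of schemes}, Proc. Sympos. Pure Math., 67 (1999), pp.~41--87.

\bibitem{HKO}
{\sc J.~Heller, A.~Krishna, and P.~A. {\O}stv{\ae}r}, {\em Motivic homotopy theory of group scheme actions}, J. Topol., 8 (2015), pp.~1202--1236.

\bibitem{HH}
{\sc M.~A. Hill and M.~J. Hopkins}, {\em Equivariant multiplicative closure}, Contemp. Math., 620 (2014), pp.~183--199.

\bibitem{HHR}
{\sc M.~A. Hill, M.~J. Hopkins, and D.~C. Ravenel}, {\em On the nonexistence of elements of Kervaire invariant one}, Ann. of Math. (2), 184 (2016), pp.~1--262.

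\bibitem{HP}
{\sc J.~Hornbostel and D.~Park}, {\em Real topological Hochschild homology of schemes}, J. Inst. Math. Jussieu (2023), doi:10.1017/S1474748023000178. With addendum in arXiv:2209.12796.

\bibitem{HPperf}
{\sc J.~Hornbostel and D.~Park}, {\em Real topological Hochschild homology of perfectoid rings}, arXiv:2310.11183.

\bibitem{Mat}
{\sc A.~Mathew}, {\em THH and base-change for Galois extensions of ring spectra}, Algebr. Geom. Topol., 17 (2017), pp.~693--704.

\bibitem{Mor}
{\sc H.~R. Morton}, {\em Symmetric products of the circle}, Proc. Cambridge Philos. Soc., 63 (1967), pp.~349--352.

\bibitem{Par}
{\sc D.~Park}, {\em Syntomic cohomology and real topological cyclic homology}, arXiv:2311.06593.

\bibitem{Ric}
{\sc B.~Richter}, {\em Galois and separable extensions of Tambara functors}, arXiv:2607.04411.

\bibitem{Ryd}
{\sc D.~Rydh}, {\em Existence and properties of geometric quotients}, J. Algebraic Geom., 22 (2013), pp.~629--669.

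\bibitem{Sch}
{\sc S.~Schwede}, {\em Lectures on equivariant stable homotopy theory}, lecture notes, Universit\"at Bonn.

\bibitem{Stacks}
{\sc The Stacks project authors}, {\em The Stacks project}, \url{https://stacks.math.columbia.edu}.

\bibitem{WG}
{\sc C.~A. Weibel and S.~C. Geller}, {\em \'Etale descent for Hochschild and cyclic homology}, Comment. Math. Helv., 66 (1991), pp.~368--388.

\end{thebibliography}
\end{document}
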